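# Two-rowed forbidden configurations in ternary matrices: exact values and an iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peaslee, Sali and Yan proved that $g_p=\operatorname{forb}(m,3,p\cdot K_2)-\operatorname{forb}(m,3,p\cdot I_2)$ satisfies $g_p\sim\frac12p\log^2p$. We find the second-order term:
$$g_p=\tfrac12p\log^2p-2p\log p\,\log^*p+O(p\log p).$$
We prove an equally precise formula for every configuration $F(a,p,p,0)$ with $a<p$. We also determine $\operatorname{forb}(m,3,F(a,p,p,d))$ exactly for all $1\le a,d<p$, provided $p$ exceeds an absolute constant and $m$ exceeds an explicit bound of order $\log^2p$.

## 1. Introduction

A matrix is *simple* if its columns are distinct. It *avoids* $F$ if no submatrix is a row and column permutation of $F$. Let $\operatorname{forb}(m,3,F)$ be the largest number of columns in a simple $m$-rowed $\{0,1,2\}$-matrix avoiding $F$. The two-rowed matrix $F(a,b,c,d)$ consists of $a,b,c,d$ copies of the columns $00,10,01,11$, respectively. Thus $p\cdot K_2=F(p,p,p,p)$ and $p\cdot I_2=F(0,p,p,0)$.

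For large $m$, Dillon and Sali [2] determined $\operatorname{forb}(m,3,F(a,b,c,d))$ when $\max\{a,d\}\ge\min\{b,c\}$. They also showed that $b$ and $c$ may both be replaced by $p=\min\{b,c\}$ when $p\ge1$ and $2^{m-2}\ge(\max\{a,b,c,d\}-1)m^2$. Up to exchanging 0 and 1, this leaves $F(a,p,p,d)$ with $0\le d\le a<p$. The cases $p\le4$ are settled in [4].

**Notation.** Logarithms have base 2, and $x^+=\max\{x,0\}$. We write $\log^*x$ for the number of applications of $\log$ needed to bring $x$ to a value at most 1. Throughout, $p\ge4$, $0\le d\le a<p$, and
$$n=p-1,\quad r=\lceil\log n\rceil,\quad \delta=n-2^{r-1},\quad q_0=p-a,\quad q_1=p-d.$$
Thus $1\le\delta\le n/2$ and $q_0\le q_1$. Put $B_m=2^m+m2^{m-1}$ and $N_r=\lfloor(r+1)^2/4\rfloor$.

By [2], $\operatorname{forb}(m,3,p\cdot K_2)=B_m+n\binom m2$ when $2^{m-2}\ge n$. We study the *deficiency*
$$D=B_m+n\binom m2-\operatorname{forb}(m,3,F(a,p,p,d)).$$

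### Previous results

The best previous results known to us are those of Peaslee, Sali and Yan [4].

* For $a=d=0$ and $m\ge2r+2$, the deficiency is a number $g_p$ independent of $m$, and $g_p\sim\frac12p\log^2p$ (Proposition 1.4 and Theorem 1.5 there). Optimising their Lemma 2.3 and Proposition 2.7 gives
$$-O(p\log p)\le\tfrac12p\log^2p-g_p\le O\big(p(\log p)^{3/2}(\log\log p)^{1/2}\big).$$
* For $q_0=q_1=q$ and $m\ge2N_r+2$, they prove $D=qN_r$ if $q\le\delta/2$, or if both $qN_r\le2^{r-3}$ and $q\le\frac12(\lfloor r/2\rfloor+1)\delta$ (Theorem 1.6). The formula also holds for $q=1$ (Corollary 1.7), but not for all $q$ (Proposition 1.8).
* For general $q_0,q_1$ they give a construction (Proposition 1.9), which they suspect is tight in several cases.

### New results

Let $\nu=N_r$ if $a=d\ge1$, and $\nu=\binom{r+1}2$ otherwise. **We assume throughout that $m\ge\nu+2r$.** All implicit constants are absolute.

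**Theorem 1.** *If $d=0$, then uniformly for $0\le a<p$,*
$$D=\tfrac12(p-a)\log^2p-2p\log p\;\log^*\!\Big(\frac p{a+1}\Big)+O(p\log p).$$
*In particular, $g_p=\frac12p\log^2p-2p\log p\,\log^*p+O(p\log p)$.*

For positive integers $x,y$, define
$$\Psi(x,y)=q_0\binom x2+q_1\binom y2,$$
and let
$$G=\min\Big\{\min_{x+y=r+2}\Psi(x,y),\ \min_{x+y=r+1}\big(\Psi(x,y)+\delta xy\big)\Big\}.$$
If $d=0$, both inner minima are restricted to $y=1$.

**Theorem 2.** *There is an absolute constant $p_0$ such that*
$$\operatorname{forb}(m,3,F(a,p,p,d))=2^m+m2^{m-1}+(p-1)\binom m2-G$$
*in each of the following cases:*

*(i) $q_0\le\max\{n/7,\delta/2\}$, with no further condition on $p$ or $d$;*

*(ii) $p\ge p_0$ and $1\le d\le a<p$.*

Since $N_r+2r\le2N_r+2$, part (i) already contains Theorem 1.6 of [4] for $p\ge4$. Part (ii) removes every restriction on the positive parameters $a,d<p$.

**Corollary 3.** *If $q_0=q_1=q$ and (i) or (ii) holds, then*
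$$D=\min\{qN_r,\ qN_{r-1}+\delta N_r\}.$$
*In these cases $D=qN_r$ if and only if $q\le(\lfloor r/2\rfloor+1)\delta$.*

*Proof.* The first inner minimum in $G$ is $qN_r$. For $x+y=r+1$ we have $\Psi(x,y)+\delta xy=q\binom{r+1}2-(q-\delta)xy$. This can beat $qN_r$ only if $q>\delta$, and it is then smallest when $xy=N_r$. Now use $\binom{r+1}2=N_r+N_{r-1}$, $N_r-N_{r-1}=\lceil r/2\rceil$ and $N_r=\lceil r/2\rceil(\lfloor r/2\rfloor+1)$. ∎

**Credit for methods.** Marks and counting by supports come from [2]. Scarce pairs and the markings that we call brooms come from [4]. The forest structure below is a version of the classical correspondence between compatible splits and trees [1], and we derive what we need directly.

## 2. Reduction to a packing problem

A *marking* assigns to each pair of rows a *pattern*, that is, one of the four $0/1$ vectors on that pair. A column *marks* the pair if it shows this pattern there. The *capacity* of a pair is $n$ for pattern $01$ or $10$, is $n-q_0$ for pattern $00$, and is $n-q_1$ for pattern $11$. A marking is *admissible* if no capacity is negative.

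A matrix avoids $F(a,p,p,d)$ if and only if it *respects* some marking, meaning that no pair is marked by more columns than its capacity.

The *support* of a column is the set of rows where it is not 2. By Sauer's lemma [5], a family of $0/1$ vectors on $j$ coordinates that misses a pattern on every pair has at most $j+1$ members. Hence any marking has at most $|X|+1$ unmarked columns with support $X$. Summing over $X$, it has at most $B_m$ unmarked columns.

### Hourglass markings

An *hourglass* is a marking given by a partition of the rows into $L$ and $U$, with a rooted forest on each part. Two rows are *related* if one is a proper ancestor of the other. A *chain* is a set of pairwise related rows. We require that the largest chains in $L$ and $U$ have sizes $h_0,h_1\ge r$, and that the patterns are as follows.

* A *cross pair* $(e,f)\in L\times U$ has 0 in row $e$ and 1 in row $f$.
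* A related pair in $L$ has 0 in the descendant and 1 in the ancestor. Unrelated pairs in $L$ have pattern $00$.
* A related pair in $U$ has 1 in the descendant and 0 in the ancestor. Unrelated pairs in $U$ have pattern $11$.

The *level* $\ell(e)$ of $e\in L$ is $h_0-1$ minus its number of proper ancestors. Thus $e$ has exactly one ancestor at each level $\ell(e)+1,\dots,h_0-1$. Define levels in $U$ in the same way, using $h_1$.

Fix a largest chain in each part and call it the *spine*. It has one row at each level. All other rows are *extra*. Let $t_0,t_1$ be the numbers of extra rows in $L,U$, and let $\lambda_0,\lambda_1$ be the sums of their levels.

Let $E_0,E_1$ count the pairs with patterns $00,11$. There are $\sum_{e\in L}(h_0-1-\ell(e))$ related pairs in $L$. Subtracting this from $\binom{h_0+t_0}2$, and doing the same in $U$, gives
$$E_0=\binom{t_0+1}2+\lambda_0,\qquad E_1=\binom{t_1+1}2+\lambda_1.\tag{1}$$
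So admissibility means that $t_0=0$ if $a=0$, and $t_1=0$ if $d=0$.

A *broom* is an hourglass whose extra rows are all children of the level-1 spine rows. For a broom, $\lambda_0=\lambda_1=0$. Since $m\ge3r$, brooms exist for all $t_0+t_1\le r$.

Put $s=r-t_0-t_1$. The *depth* of a cross pair is
$$k(e,f)=s-\ell(e)-\ell(f).$$
A cross pair is *scarce* if its depth is positive. Let $W$ be the number of scarce pairs. A column is *special* if it has at least one mark and all its marks are scarce pairs. A *packing* is a set $\mathcal R$ of special columns that marks each scarce pair at most $n$ times.

**Lemma 4.** *In an hourglass, the set of marks of a special column is $S\times T$ for nonempty chains $S\subseteq L$ and $T\subseteq U$. Conversely, let $S\subseteq L$ and $T\subseteq U$ be any nonempty chains, with lowest-level rows $e$ and $f$. Then exactly $2^{r-k(e,f)}$ columns have $S\times T$ as their set of marks.*

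*Proof.* Let $S$ be the set of zeros of a column in $L$, and $T$ its set of ones in $U$. Its cross marks are exactly $S\times T$. It has no mark inside $L$ if and only if $S$ is a chain and no ancestor of a member of $S$ holds a 1.

Given a nonempty chain $S$, this determines the entries on $e$ and its ancestors. Each of the other $t_0+\ell(e)$ rows of $L$ is free to hold 1 or 2. Likewise $t_1+\ell(f)$ rows of $U$ are free to hold 0 or 2. These two numbers sum to $r-k(e,f)$. ∎

**Proposition 5.** *We have*
$$D=\min\big(q_0E_0+q_1E_1+nW-|\mathcal R|\big),\tag{2}$$
*where the minimum is over all admissible hourglasses and their packings.*

*Proof.* **The inequality $\le$.** Fix an admissible hourglass and a packing $\mathcal R$.

Let $z$ be the column with 1 on $L$ and 0 on $U$. For a row $e$, obtain $z^e$ by flipping $z$ on $e$ and its ancestors. These columns are unmarked. For any set $X$ of rows, the restrictions to $X$ of $z$ and of the $z^e$ with $e\in X$ are distinct. Filling the other rows with 2 gives $|X|+1$ unmarked columns with support $X$. So there are $B_m$ unmarked columns in all.

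Every non-scarce pair is the only mark of at least $2^r\ge n$ columns. For cross pairs this follows from Lemma 4. For a pair inside $L$, put its pattern on the pair, put 2 on the rest of $L$, and fill $U$ arbitrarily with 0 and 2. Pairs inside $U$ are symmetric.

Take all unmarked columns and the columns of $\mathcal R$. Fill each non-scarce pair to capacity with columns having only that mark. This gives a simple matrix that respects the marking and has
$$B_m+n\binom m2-q_0E_0-q_1E_1-nW+|\mathcal R|$$
columns.

**The inequality $\ge$.** We first note that
$$D\le\min\{q_0,n\}\,\nu\qquad\text{and}\qquad D<2^{m-3}.\tag{3}$$
For the first bound, apply the inequality just proved to a broom with the empty packing. Take $(t_0,t_1)=(0,0)$ if $a=0$, take $(\lceil r/2\rceil,\lfloor r/2\rfloor)$ if $a=d\ge1$, and take $(r,0)$ otherwise.

If $r\ge3$, it follows that $D\le2^r\nu<2^{r+\nu}\le2^{m-3}$. If $r=2$, take $t_0=t_1=0$ and the five special columns with a single mark. This gives $D\le3n-5\le7<2^{m-3}$.

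Now let $A$ be an extremal matrix, and fix a marking that it respects. Again let $E_0,E_1$ count the patterns $00,11$. At most $n\binom m2-q_0E_0-q_1E_1$ columns of $A$ are marked, and at most $B_m$ are unmarked. By (3), it follows that $E_0+E_1\le\nu$ and that more than $B_m-2^{m-3}$ columns are unmarked.

We claim the following rule for distinct rows $e,f,g$.

> If $(e,f)$ has pattern $(\alpha,\beta)$ and $(f,g)$ has pattern $(1-\beta,\gamma)$, then $(e,g)$ has pattern $(\alpha,\gamma)$.

Suppose not, and consider the unmarked columns with a given support $X\supseteq\{e,f,g\}$. On $(e,g)$ they miss both $(\alpha,\gamma)$ and the assigned pattern, so they take at most two values there. One of the two entries therefore determines the other, and deleting the determined row keeps the columns distinct. By Sauer's lemma there are at most $|X|$ of them. This loses one column for each of $2^{m-3}$ supports, a contradiction.

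Write $e<f$ if $(e,f)$ has pattern $(0,1)$. By the rule, this is a partial order, and:

(a) if $e<f$ and $\{f,g\}$ has pattern $00$, then so does $\{e,g\}$;

(b) if $\{e,f\}$ has pattern $11$ and $f<g$, then $\{e,g\}$ has pattern $11$.

The incomparability graph has $E_0+E_1\le\nu$ edges, so it has at least $m-\nu\ge2r$ components. A row comparable to two incomparable rows lies above both or below both. Hence the components are linearly ordered by $<$. Let $L$ be the union of the lowest $r$ components and let $U$ be the rest. Then $L<U$, and each part contains a totally ordered set of size $r$.

By (b), no pair in $L$ has pattern $11$. By (a), the rows of $L$ above any given row are then totally ordered. So $L$ is a forest in which ancestors are the larger rows. Symmetrically, no pair in $U$ has pattern $00$, and $U$ is a forest in which ancestors are the smaller rows. Thus the marking is an admissible hourglass.

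The special columns of $A$ form a packing $\mathcal R$. Every other marked column uses the capacity of some non-scarce pair. Hence $A$ has at most $B_m+n\binom m2-q_0E_0-q_1E_1-nW+|\mathcal R|$ columns. ∎

## 3. Proof of Theorem 1

Here $d=0$, so $t_1=0$ and $U$ is a chain. Write $t=t_0$ and $M=p/(a+1)\ge1$. Since $r=\log p+O(1)$, it suffices to show that
$$D=q_0\binom{r+1}2-2nr\log^*M+O(nr).\tag{4}$$

Suppose $s\ge1$. At most $t+s=r$ rows of $L$ have level below $s$. Each lies in at most one cross pair of any given depth. Therefore
$$\text{there are at most $r$ scarce pairs of each depth, and }W\le rs.\tag{5}$$
Moreover $W=\binom{s+1}2+\sum_{e\text{ extra}}(s-\ell(e))^+$. By (1),
$$E_0+W\ge\binom{t+1}2+ts+\binom{s+1}2=\binom{r+1}2.$$
Since $n-q_0=a-1$, we obtain
$$q_0E_0+nW\ge q_0\binom{r+1}2+(a-1)W,\quad\text{with equality for brooms.}\tag{6}$$

### The construction

**Lemma 6.** *Let $e\in L$ have $h=s-\ell(e)\ge1$. There is a packing of at least $2n(\log^*h-5)$ columns, all of whose marks contain $e$.*

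*Proof.* Identify the scarce pairs containing $e$ with their depths $1,\dots,h$. By Lemma 4, each nonempty $I\subseteq\{1,\dots,h\}$ is the set of marks of exactly $2^{r-\max I}$ columns.

Consider a block $\{H+1,\dots,H+\Delta\}$ of depths, and take all marked columns whose marks lie in this block. For each $k$ in the block, $2^{k-H-1}2^{r-k}=2^{r-H-1}$ of them have largest depth $k$. Exactly half of these mark any given smaller depth in the block. We have therefore taken $\Delta2^{r-H-1}$ columns, and each depth is marked at most $(\Delta+1)2^{r-H-2}$ times.

Choose $\Delta=\Delta(H)=\lfloor n2^{H+2-r}\rfloor-1$. Then $1\le\Delta\le2^{H+2}-1$, and no depth is marked more than $n$ times. The number of columns is at least $2n-2^{r-H}\ge2n(1-2^{-H})$.

Use consecutive blocks with endpoints $H_0=0$ and $H_{j+1}=H_j+\Delta(H_j)$. We have $H_j\ge j$ and $H_{j+1}+3\le2^{H_j+3}$, so $\log^*(H_j+3)\le j+2$. If $H_J\le h<H_{J+1}$, then $J\ge\log^*h-3$. The $J$ complete blocks are disjoint, and together they supply at least $2nJ-4n$ columns. ∎

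Take the broom with $s=\min\{r,\lfloor M\rfloor\}$ and $t=r-s$. It is admissible, because $t=0$ when $a=0$. Since $M\le2^r+1$, we have $\log^*s=\log^*M-O(1)$.

The packings from Lemma 6 for different rows $e$ use disjoint sets of pairs. Their union is a packing with
$$|\mathcal R|\ge2n\Big(t\log^*s+\sum_{h=1}^s\log^*h-5r\Big)\ge2nr\log^*M-O(nr).$$
Here we used that $\log^*h\ge\log^*s-1$ for $h\ge\log s$. Also $(a-1)W\le ars\le pr$. Equations (2) and (6) now give the upper bound in (4).

### The matching bound

**Lemma 7.** *If $U$ is a chain, every packing contains at most $2nr\log^*M+O(nr)$ columns with at most $M$ marks.*

*Proof.* Let $\theta_1=4$, $\theta_{j+1}=2^{\theta_j}$, $K_j=\theta_j^4$ and $J=\log^*M$. Then $M<K_{J+1}$. Give each depth $k\ge1$ the weight
$$w(k)=\sum_{\substack{1\le j\le J\\ k\le K_j}}\frac1{K_j(1/2-1/\theta_j)}.$$
The total weight is
$$\sum_kw(k)=\sum_{j=1}^J\Big(2+\frac4{\theta_j-2}\Big)\le2J+3.$$

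Call a special column *heavy* if the weights of the depths of its marks sum to at least 1, and *light* otherwise. By (5), a packing has at most $nr$ marks of each depth. It therefore has at most $nr(2J+3)$ heavy columns. It remains to show that only $O(nr)$ light columns with at most $M$ marks exist.

Consider special columns with marks $S\times T$, where $|S|=b$ and $|T|=c$ are fixed. List $S=\{e_1,\dots,e_b\}$ and $T=\{f_1,\dots,f_c\}$ in decreasing order of level. The *shape* of the column is the following list of $b+c-1$ positive integers:
$$k(e_1,f_1),\qquad \ell(e_i)-\ell(e_{i+1})\ \ (i<b),\qquad \ell(f_i)-\ell(f_{i+1})\ \ (i<c).$$
Their sum is the depth $k$ of $(e_b,f_c)$. A row has at most one ancestor at each level, so this pair and the shape determine $S$ and $T$. By (5) and Lemma 4, at most $r2^{r-k}$ columns have a given shape.

Choose a random shape whose entries are independent and take the value $i\ge1$ with probability $2^{-i}$. A shape with sum $k$ then has probability $2^{-k}$. Lightness depends only on the shape. Hence the number of light columns with the given $b,c$ is at most
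$$r2^r\,\Pr(\text{the random shape is light}).$$

Suppose $K_j\le\max\{b,c\}<K_{j+1}$ with $1\le j\le J$. We may assume $b\ge K_j$, as the other case is symmetric. The depths of $(e_1,f_1),\dots,(e_b,f_1)$ are distributed as the positions of the first $b$ heads in a sequence of fair coin tosses. Since $b\ge K_j$, the number of these depths that are at most $K_j$ has distribution $\operatorname{Bin}(K_j,1/2)$.

For a light shape this number is less than $K_j(1/2-1/\theta_j)$. Hoeffding's inequality [3] states that
$$\Pr\big(\operatorname{Bin}(K,1/2)\le K(1/2-\eta)\big)\le \exp(-2K\eta^2).$$
So the shape is light with probability at most $\exp(-2\theta_j^2)\le\exp(-8\theta_j)$.

Summing over all $b,c\le M$, the number of light columns is at most
$$r2^r\Big(K_1^2+\sum_{j\ge1}K_{j+1}^2\exp(-8\theta_j)\Big).$$
Since $K_{j+1}^2=2^{8\theta_j}$, the series converges and the bound is $O(nr)$. ∎

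Now take a minimiser in (2). If $s\le0$, then $D\ge q_0\binom{r+1}2$ by (1), which suffices.

Otherwise, the packing has at most $nW$ marks in total. So at most $nW/M\le(a+1)W$ of its columns have more than $M$ marks. By (6) and Lemma 7,
$$D\ge q_0\binom{r+1}2-2W-2nr\log^*M-O(nr).$$
Since $W\le r^2=O(nr)$, this proves (4) and Theorem 1. ∎

## 4. Proof of Theorem 2

In both cases of the theorem, $a\ge1$. Consider the broom with $t_0=x-1$ and $t_1=y-1$. If $x+y=r+2$, it has no scarce pairs. If $x+y=r+1$, it has $xy$ scarce pairs, and each is the only mark of $2^{r-1}=n-\delta$ columns. Hence (2) gives $D\le G$.

For the reverse inequality, fix a minimiser in (2). From now on put $x=t_0+1$ and $y=t_1+1$, so that $x+y=r+2-s$. By (1),
$$D=\Psi(x,y)+q_0\lambda_0+q_1\lambda_1+Z,\qquad Z:=nW-|\mathcal R|\ge0.\tag{7}$$
If $s\le0$, then $D\ge G$ because $\Psi$ is increasing. So assume $s\ge1$.

**Lemma 8.** *Let $W_1$ count the pairs of depth 1, and let $0\le\varepsilon\le\delta$. Then*
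$$Z\ge\varepsilon W_1+\kappa(W-W_1),\qquad\text{where }\kappa=\frac{n+\delta}4-(2\varepsilon-\delta)^+.$$
*If $\varepsilon\le\delta/2$, then $\kappa\ge n/4\ge\delta/2$. If $\varepsilon\le n/7$, then $\kappa\ge n/7$.*

*Proof.* Give each scarce pair a balance of $n$. Let each column of $\mathcal R$ withdraw one unit, split equally among its marks. The remaining balances sum to $Z$.

A pair of depth $k$ is marked by at most $n$ columns of $\mathcal R$, and at most $2^{r-k}$ of these have no other mark. Its balance is therefore at least $(n-2^{r-k})/2$. This is $\delta/2$ for $k=1$, and at least $(n+\delta)/4$ for $k\ge2$.

If $(e,f)$ has depth 2, then $e$ and $f$ have level at most $r-2$, so they have parents $e'$ and $f'$. Transfer $(\varepsilon-\delta/2)^+$ from $(e,f)$ to each of $(e',f)$ and $(e,f')$. Every pair of depth at least 2 retains at least $\kappa$.

Now consider a pair of depth 1. If one of its rows has a child, the pair receives a transfer and ends with at least $\varepsilon$. Otherwise, consider a special column that marks it, with marks $S\times T$. The chains $S,T$ contain no proper descendants of its two rows, since there are none. They contain no proper ancestors either, since those would give a non-scarce mark. So the column has a single mark, and the balance of the pair is at least $n-2^{r-1}=\delta\ge\varepsilon$.

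The first bound on $\kappa$ is immediate. If $\delta/2<\varepsilon\le\min\{\delta,n/7\}$, then $\kappa=n/4+5\delta/4-2\varepsilon\ge n/4-3\varepsilon/4\ge n/7$. ∎

### Part (i), and the case $s=1$

Put $\varepsilon=\min\{\delta,q_0\}$. If (i) holds, Lemma 8 gives
$$Z\ge\varepsilon W_1+q_0(W-W_1).\tag{8}$$
If $s=1$, then $W=W_1$, so (8) holds without hypothesis (i). We show that (8) implies $D\ge G$.

Let $X=t_0+s$, so that $X+y=r+1$. Let $u_0\le X$ count the rows of $L$ with level at most $s-1$. Let $u_1$ count the rows of $U$ with level 0. Then $1\le u_1\le y$ and $\lambda_1\ge y-u_1$.

Each of the $u_0$ rows $e$ forms a scarce pair with each of these $u_1$ rows. Counting also its pairs with the spine of $U$, it lies in at least $u_1+s-1-\ell(e)$ scarce pairs. At least $s-1-\ell(e)$ of them have depth at least 2. Since $\varepsilon\le q_0$, inequality (8) yields
$$Z\ge\varepsilon u_0u_1+q_0\sum_{e\in L}(s-1-\ell(e))^+.$$
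Exactly $X-u_0$ extra rows of $L$ have level at least $s$. Hence
$$\lambda_0+\sum_{e\in L}(s-1-\ell(e))^+\ge\binom s2+t_0(s-1)+(X-u_0).$$
Since $\binom x2+t_0(s-1)+\binom s2=\binom X2$, equation (7) gives
$$D\ge\Psi(X,y)+q_0(X-u_0)+q_1(y-u_1)+\varepsilon u_0u_1.$$

If $\varepsilon u_1\ge q_0$, the right side is at least $\Psi(X,y)+q_0X=\Psi(X+1,y)\ge G$.

Otherwise $\varepsilon=\delta$ and the right side decreases in $u_0$. So
$$D\ge\Psi(X,y)+q_1(y-u_1)+\delta Xu_1.$$
If $d=0$, then $u_1=y=1$ and this is at least $G$. If $d\ge1$, the expression is affine in $u_1\in[0,y]$. Its endpoint values are $\Psi(X,y+1)$ and $\Psi(X,y)+\delta Xy$, and both are at least $G$. This proves (i).

### Part (ii)

By the preceding argument, we may assume
$$n/7<q_0\le q_1\le n,\qquad s\ge2.$$

**Step 1. For large $p$, we have $s=O(\sqrt{r\log r})$ and $t_0,t_1\ge r/9$.**

Let $K=\lceil3\log r\rceil$, and let $W'$ count the pairs of depth greater than $K$. Fix such a pair $(e,f)$, of depth $k$. We count the special columns whose deepest mark is $(e,f)$ and whose marks all have depth greater than $K$.

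For such a column, the top rows of $S$ and $T$ lie $\alpha$ and $\beta$ levels above $e$ and $f$, where $\alpha+\beta\le k-K-1$. There are at most $r^2$ choices of $(\alpha,\beta)$, and then at most $2^{\alpha+\beta}$ choices of $(S,T)$. By Lemma 4, the number of these columns is at most $r^22^{r-K-1}\le n/r$.

At most $n(W-W')$ columns of $\mathcal R$ have a mark of depth at most $K$. Therefore $Z\ge n(1-1/r)W'$.

Put $s'=(s-K)^+$. Counting only pairs that contain a spine row gives
$$W'\ge\binom{s'+1}2+\sum_{e\text{ extra}}(s'-\ell(e))^+,$$
and the right side is at most $r^2$. For $q\le n$ we have $q\ell+n(s'-\ell)^+\ge qs'$. So (7) implies
$$D\ge\tfrac12q_0t_0^2+\tfrac12q_1t_1^2+(q_0t_0+q_1t_1)s+\tfrac12ns^2-O(nr\log r).$$

Let $\xi=t_0+s/2$, so that $r-\xi=t_1+s/2$. Let $\xi^*=q_1r/(q_0+q_1)$, which lies in $[r/2,7r/8]$. Since $q_0+q_1\le2n$,
$$\begin{aligned}D&\ge\tfrac12q_0\xi^2+\tfrac12q_1(r-\xi)^2+\tfrac14ns^2-O(nr\log r)\\&=\frac{q_0q_1r^2}{2(q_0+q_1)}+\frac{q_0+q_1}2(\xi-\xi^*)^2+\tfrac14ns^2-O(nr\log r).\end{aligned}$$
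On the other hand,
$$D\le G\le\Psi\big(\lfloor\xi^*\rfloor+1,\ r+1-\lfloor\xi^*\rfloor\big)=\frac{q_0q_1r^2}{2(q_0+q_1)}+O(nr).$$
Thus $s$ and $|\xi-\xi^*|$ are both $O(\sqrt{r\log r})$, and Step 1 follows.

Choose the absolute constant $p_0$ so that $p\ge p_0$ guarantees
$$t_0,t_1\ge r/9\ge14,\qquad s\le r/600.\tag{9}$$

**Step 2. Reduction to two levels.**

Now put $\varepsilon=\min\{\delta,n/14\}$. We have
$$G\le\Psi(X,Y)+\varepsilon XY\quad\text{whenever }X+Y=r+1\text{ and }X,Y\ge14.\tag{10}$$
If $\varepsilon=\delta$, this is the definition of $G$. Otherwise $\varepsilon Y\ge n\ge q_0$, so the right side is at least $\Psi(X+1,Y)$. We shall also use that, for integers $i,j\ge0$,
$$\Psi(x+i,y+j)\le\Psi(x,y)+q_0t_0i+q_1t_1j+n\binom{i+j+1}2.\tag{11}$$

Define $\varphi(k)=0$ for $k\le0$, $\varphi(1)=\varepsilon$, and $\varphi(k)=n/7$ for $k\ge2$. Let $\Phi(k)=\sum_{k'\le k}\varphi(k')$. By (7) and Lemma 8,
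$$D\ge\Psi(x,y)+q_0\lambda_0+q_1\lambda_1+\sum_{(e,f)\in L\times U}\varphi(s-\ell(e)-\ell(f)).$$

Regard the right side as a numerical function of the levels of the extra rows. With the levels in $U$ fixed, each extra row of $L$ contributes the same function of its own level. Replacing all their levels by the one with the smallest contribution does not increase the expression. We then do the same in $U$. Hence, for some integers $i,j\ge0$,
$$\begin{aligned}D\ge\Psi(x,y)&+t_0\big(q_0i+\Phi(s-i)\big)+t_1\big(q_1j+\Phi(s-j)\big)\\&+t_0t_1\varphi(s-i-j)+\sum_{k=1}^s\Phi(k).\end{aligned}\tag{12}$$

**Step 3. The right side of (12) is at least $G$.**

*Case A: $i+j\le s-2$.* By (9), $t_0t_1\varphi(s-i-j)\ge nr^2/567\ge nrs$. By (11),
$$D\ge\Psi(x,y)+nrs\ge\Psi(x+s,y)\ge G.$$

*Case B: $i+j=s-1$.* Put $X=x+i$ and $Y=y+j$, so that $X+Y=r+1$. For $k\ge1$ we have $\Phi(k)\ge k\varepsilon+(k-1)n/14$. Since $\binom{s+1}2\ge(i+1)(j+1)$, we also have
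$$t_0(j+1)+t_1(i+1)+t_0t_1+\binom{s+1}2\ge XY.$$
Thus (11) and (12) give
$$D\ge\Psi(X,Y)+\varepsilon XY+\frac n{14}(t_0j+t_1i)-n\binom s2.$$
By (9), $(t_0j+t_1i)/14\ge(s-1)r/126\ge\binom s2$. So $D\ge G$ by (10).

*Case C: $i+j\ge s$.* Let
$$\zeta=(i+j-s)+(s-1-i)^++(s-1-j)^+\ \ge\ s-2.$$
Choose integers $0\le i'\le i$ and $0\le j'\le j$ with $i'+j'=s$. By (9), (11) and (12),
$$D\ge\Psi(x+i',y+j')+\frac{nr\zeta}{63}-n\binom{s+1}2.$$
The first term is at least $G$. If $\zeta\ge1$, then $\zeta\ge s/3$, and (9) gives $D\ge G$.

It remains to treat $\zeta=0$, which forces $s=2$ and $i=j=1$. Now $x+y=r$, and (12) reads
$$D\ge\Psi(x,y)+q_0t_0+q_1t_1+(x+y)\varepsilon+n/7.$$
Put $\alpha=q_1-(x+1)\varepsilon$ and $\beta=q_0-(y+1)\varepsilon$. Since $n/7\ge2\varepsilon$, we get
$$D\ge\Psi(x+1,y+1)-\alpha-\beta.$$
The definition of $G$, together with (10) applied to $(x+1,y)$ and $(x,y+1)$, gives
$$G\le\Psi(x+1,y+1)-\max\{0,y\alpha,x\beta\}.$$
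Since $x,y\ge2$, we have $\alpha+\beta\le\max\{0,y\alpha,x\beta\}$. Hence $D\ge G$, which completes the proof of Theorem 2. ∎

## 5. Sharpness and remaining cases

1. **The error term in Theorem 1 cannot be replaced by $o(p\log p)$.** Deleting at most one column for each pair of rows turns a matrix avoiding $(p+1)\cdot I_2$ into one avoiding $p\cdot I_2$. By [4, Proposition 1.4] we may take $m=O(\log p)$, so $0\le g_{p+1}-g_p=O(\log^2p)$. In contrast, the term $2p\log p\log^*p$ jumps by $(2+o(1))p\log p$ whenever $\log^*p$ increases.

2. **Some lower bound on $p$ is necessary in Theorem 2(ii).** For $F(1,5,5,1)$ we have $G=8$, whereas $D\le g_5=5$ by [2]. We have not tried to optimise $p_0$.

3. **The construction in [4, Proposition 1.9].** Its optimised deficiency is the first inner minimum in $G$, so Theorem 2 decides when it is tight. In particular, under (i) or (ii) it is tight whenever $q_0\le\delta$, since then $\Psi(x,y)+\delta xy\ge\Psi(x+1,y)$.

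4. **What remains.** For large $p$ and $m$, the exact value is now open only when $d=0$ and $p-a>\max\{n/7,\delta/2\}$. This includes $g_p$ itself. In these cases Theorem 1 determines the value to within $O(p\log p)$.
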